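\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\DeclareMathOperator{\Dom}{dom}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{The Degree of Randomness of the Generalized\\
Halting Probability $\Omega^D$ for Arbitrary Real $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Tadaki generalized Chaitin's halting probability to a number $\Omega^D$ and showed that its degree of randomness is $D$, provided that $D$ is computable. We treat all real $D\in(0,1)$. Any two of the first $n$ bits of $D$, the first $n$ bits of $\Omega^D$, and the halting problem for programs of size at most $Dn$ determine the third up to a bounded number of bits. We then find, up to closure, all triples $(D,a,b)$ in which $a$ and $b$ are the compression rates of $D$ and $\Omega^D$. Those that occur for some optimal computer are given by $\abs{a-b}\le D\le a+b$. Those that occur for every optimal computer are exactly the ones that also satisfy $\max\{a,b\}\ge D$ or $a+b\ge1$. Thus, in contrast to the computable case, the answer depends on the computer. For lower compression rates, i.e., effective Hausdorff dimensions, the only constraint is $\abs{a-b}\le D$, whatever the optimal computer.
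\end{abstract}

\textbf{Key words\/}:
Kolmogorov complexity, partial randomness, Chaitin's $\Omega$, effective dimension, dimension spectrum, optimal computer.

\medskip

\textbf{2020 Mathematics Subject Classification}:
Primary 68Q30; Secondary 03D32, 28A78.

\section{Introduction}

Let $V$ be an optimal self-delimiting computer, let $H$ denote program-size complexity, and let $x_n$ denote the first $n$ bits of a real number $x$. Tadaki \cite{T02} introduced the generalized halting probability
\begin{equation*}
  \Omega_V^D=\sum_{p\in\Dom V}2^{-\abs{p}/D},
\end{equation*}
and proved that $Dn-O(1)\le H((\Omega_V^D)_n)\le Dn+o(n)$ for every computable $D\in(0,1]$. In particular, the compression rate $\lim_n H((\Omega_V^D)_n)/n$ equals $D$.

For computable $D<1$ the estimate is now exact. Calude, Hay, and Stephan \cite{CHS} obtained left-computable reals of complexity $Dn+O(1)$, and Tadaki showed that $\Omega_V^D$ has this complexity (see \cite{T10,T13}). He also found exact query bounds for the reductions between $\Omega_V^D$ and the halting problem \cite{T11}. For noncomputable $D$, the principal known result is his fixed point theorem \cite{T08,T09a}: if $\Omega_V^D$ is computable, then $D$ itself has compression rate $D$. Write $a$ and $b$ for the compression rates of $D$ and $\Omega_V^D$. These theorems give the two pairs $(a,b)=(0,D)$ and $(a,b)=(D,0)$, and they concern countably many $D$. The values of $D$ covered by the fixed point theorem vary with $V$ \cite{T09b}, but the two pairs do not.

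In this paper we determine which pairs are possible when nothing is assumed to be computable. We first extend both theorems to every real $D\in(0,1)$, with an error of $O(1)$. This gives
\begin{equation}\label{eq:triangle}
  \abs{a-b}\le D\le a+b.
\end{equation}
Our main theorem states that, up to closure, \eqref{eq:triangle} describes exactly the triples $(D,a,b)$ which occur for \emph{some} optimal computer, while the triples which occur for \emph{every} optimal computer are exactly those that satisfy in addition
\begin{equation}\label{eq:extra}
  \max\{a,b\}\ge D\quad\text{or}\quad a+b\ge1.
\end{equation}
For instance, one optimal computer divides the information in the halting problem into two nearly disjoint halves, of which one is held by $D$ and the other by $\Omega_V^D$. For another optimal computer such a division is impossible throughout an interval of values of $D$. We also solve the same problem for the upper and lower compression rates, which are the effective packing and Hausdorff dimensions \cite{AHLM,May}.

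The closest work outside the study of $\Omega^D$ concerns the dimension spectra of lines and polynomial curves \cite{LS,Stull,KN}. There one prescribes the dimension of a point of the curve, whereas we prescribe the rates of its two coordinates separately. From \cite{LS,Stull} we borrow the idea of writing both random bits and information about the curve into the abscissa. We combine it with linearization one scale at a time, as in \cite{HS}, and with universal hashing \cite{CW}, used to single out an element of an enumerable set as in \cite{Mu}. Padding an optimal computer in order to prescribe its halting probability goes back to \cite{CHKW}. Here the padding has to make the whole graph of $D\mapsto\Omega_V^D$ meet or avoid a product of two thin sets.

Section 2 fixes the notation. Section 3 relates $D$, $\Omega_V^D$, and the halting problem for arbitrary $D$. Section 4 introduces the spectra of an optimal computer and derives the main theorem from three constructions, which are carried out in the Appendix.

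\section{Preliminary definitions}

We use the terminology of \cite{T02}; the standard facts below can be found in \cite{C75,DH}. A \emph{computer} is a partial recursive function $C$ on finite binary sequences whose domain is prefix-free, and $H_C(s)=\min\{\abs{p}\mid C(p)=s\}$. A computer $V$ is \emph{optimal} if $H_V\le H_C+O(1)$ for each computer $C$. We fix an optimal computer $U$ and put $H=H_U$. Finite objects are identified with binary sequences, and $\Lambda$ is the empty sequence. The conditional complexity $H(t\mid s)$ satisfies
\begin{equation}\label{eq:chain}
  H(s)+H(t\mid s)-O(\log(2+H(s)))\le H(s,t)\le H(s)+H(t\mid s)+O(1).
\end{equation}

A \emph{request} is a pair $(m,s)$ of a length and an output, and its \emph{mass} is $2^{-m}$. By the Kraft--Chaitin theorem, for any computable sequence of requests $(m_i,s_i)$ of total mass at most $1$ there is a computer $C$ whose domain consists of distinct programs $p_i$ with $\abs{p_i}=m_i$ and $C(p_i)=s_i$.

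For $x\in[0,1)$, $x_n$ denotes the first $n$ bits of the base-two expansion of $x$ that has infinitely many zeros. Given $n$, a rational number within $O(2^{-n})$ of $x$ determines $x_n$ up to $O(1)$ bits.

\begin{definition}[compression rates]
The lower and upper compression rates of $x$ are
\begin{equation*}
  \underline\rho(x)=\liminf_{n\to\infty}\frac{H(x_n)}{n},\qquad
  \overline\rho(x)=\limsup_{n\to\infty}\frac{H(x_n)}{n}.
\end{equation*}
When they agree, their common value is the compression rate $\rho(x)$.
\end{definition}

These rates do not depend on $U$.

By a \emph{series} we mean a function $G(x)=\sum_{m\ge1}g_m2^{-m/x}$ with $g_m\in\N$. Its mass is $G(1)$. Let $I\subset(0,1)$ be a compact interval; intervals are always nondegenerate. Since $m^22^{-m/x}=O(2^{-m})$ on $I$, there is a constant $\Gamma\ge1$, depending only on $I$, such that
\begin{equation}\label{eq:Gamma}
  0\le G'\le\Gamma\ \text{ and }\ \abs{G''}\le\Gamma\ \text{ on $I$, for every series $G$ of mass at most $2$.}
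\end{equation}
The value of a finite series at a rational point is a real algebraic number, so comparisons between such values and rational numbers are decidable.

Given an optimal computer $V$, we fix a recursive enumeration $p_1,p_2,\dotsc$ of $\Dom V$ without repetitions, and write
\begin{equation*}
  Z(x)=\Omega_V^x,\qquad Z_t(x)=\sum_{i=1}^t2^{-\abs{p_i}/x}.
\end{equation*}
On $I$, the derivatives $Z'$ and $Z_t'$ $(t\ge1)$ are at least $\min_IZ_1'>0$. Let $\tau(m)$ be the largest $t$ with $\abs{p_t}\le m$, or $1$ if there is none. The pair $h(m)=(m,\tau(m))$ carries the same information as $m$ together with the list of all halting programs of size at most $m$.

\section{$D$-Randomness for arbitrary $D$}

Part (a) of the next lemma is due to Chaitin \cite{C87} and Tadaki (see \cite[Section 2]{T11}), and part (b) is a counting argument of a familiar kind.

\begin{lemma}\label{tail}
Let $V$ be an optimal computer and $I\subset(0,1)$ a compact interval. The following hold uniformly in $m,k,l\ge1$ and $x\in I$.
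\begin{enumerate}
\item $H(h(m))=m+O(1)$.
\item The number of $t>\tau(m)$ with $\abs{p_t}=m+k$ is $O(k^22^k)$.
\item If $t\ge\tau(m)$, then $Z(x)-Z_t(x)=O(2^{-m/x})$ and $Z'(x)-Z_t'(x)=O(m2^{-m/x})$.
\item The set $\{Z_t(x)\mid t\ge\tau(m)\}$ is covered by $O(l^22^l)$ intervals of length $2^{-(m+l)/x}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) From $h(m)$ one computes a sequence $s$ with $H_V(s)>m$, which gives the lower bound. The requests $(m+2,(m,t))$, where $t=1$ or $\abs{p_t}\le m$, have total mass at most $1$, which gives the upper bound.

(b) For each $m$ and $k$, divide the programs of length $m+k$, in the order of enumeration, into groups of $k^22^k$. Whenever some $p_t$ completes a group, request length $m+1$ for a sequence different from $V(p_1),\dots,V(p_t)$. The total mass is at most $\frac12\sum_kk^{-2}<1$. By optimality there is a constant $d$ such that each of these sequences has a $V$-program of length at most $m+d$, and hence $t<\tau(m+d)$. So fewer than $k^22^k$ programs of length $m+k$ come after $\tau(m+d)$. For $m>d$, apply this to $(m-d,k+d)$. For $m\le d$, the bound $2^{m+k}$ suffices.

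(c) Sum the bound in (b) over $k$, using $\max_{x\in I}2^{1-1/x}<1$.

(d) After $\tau(m)$ there are $O(l^22^l)$ programs of length at most $m+l$. They cut the increasing sequence $Z_t(x)$ into $O(l^22^l)$ runs. By (b), the total increase within the runs is
\begin{equation*}
  O\Bigl(\sum_{k>l}k^22^k2^{-(m+k)/x}\Bigr)=O\bigl(l^22^l2^{-(m+l)/x}\bigr).
\end{equation*}
Covering each run separately gives the result.
\end{proof}

\begin{theorem}\label{three}
Let $V$ be an optimal computer and $D$ any real number in $(0,1)$. Put $y=\Omega_V^D$ and $h_n=h(\lfloor Dn\rfloor)$. Then each of $D_n$, $y_n$, $h_n$ has complexity $O(1)$ conditional on the other two. Consequently,
\begin{equation}\label{eq:joint}
  Dn-O(1)\le H(D_n,y_n)\le Dn+\min\{H(D_n),H(y_n)\}+O(1).
\end{equation}
\end{theorem}

\begin{proof}
Take $I$ with $D$ in its interior, and let $n$ be large. For $t=\tau(\lfloor Dn\rfloor)$, Lemma \ref{tail} (c) gives $y-Z_t(D)=O(2^{-n})$. The derivative of $Z_t$ lies between two positive constants on $I$. Hence, given $h_n$, evaluating $Z_t$ yields $y$ within $O(2^{-n})$ from $D_n$, and inverting $Z_t$ yields $D$ within $O(2^{-n})$ from $y_n$.

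Given $D_n$ and $y_n$, search as in \cite{T08} for $t$ with $Z_t(0.D_n+2^{-n})>0.y_n$. Such a $t$ exists because $Z$ is strictly increasing. By \eqref{eq:Gamma}, $y-Z_t(D)<(\Gamma+1)2^{-n}$. A program of length at most $Dn$ contributes at least $2^{-n}$ to $y$, so at most $\Gamma+1$ such programs come after $p_t$. Their number and the value of $\lfloor Dn\rfloor$ can be specified by $O(1)$ further bits. Waiting until they have all appeared, we obtain $h_n$.

It follows that $H(D_n,y_n)$, $H(D_n,h_n)$, and $H(y_n,h_n)$ agree up to $O(1)$. Now \eqref{eq:joint} follows from Lemma \ref{tail} (a).
\end{proof}

\begin{remark}
Suppose that one of $D$ and $y$ is computable. By the first paragraph of the proof, $h(m)$ then yields $D$ within $O(2^{-m})$, so $h_n$ yields $n$ up to $O(1)$ bits. By Theorem \ref{three}, the first $n$ bits of the other number have complexity $Dn+O(1)$. Thus the theorem contains both the exact estimate for computable $D<1$ and the fixed point theorem.
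\end{remark}

\section{Spectra of optimal computers}

In this section, closures are taken in $(0,1)\times[0,1]^2$, whose points are written $(D,a,b)$.

\begin{definition}[spectra]
The \emph{spectrum} $\Sp(V)$ of an optimal computer $V$ is the closure of the set of all triples $(D,\rho(D),\rho(\Omega_V^D))$, where $D\in(0,1)$ and both rates exist. The lower spectrum $\underline\Sp(V)$ and the upper spectrum $\overline\Sp(V)$ are defined in the same way from $\underline\rho$ and $\overline\rho$, with $D$ ranging over all of $(0,1)$.
\end{definition}

Consider the closed regions $\Delta_1\supset\Delta_2\supset\Delta_3$ given by
\begin{align*}
  \Delta_1&=\{(D,a,b)\mid\abs{a-b}\le D\},\\
  \Delta_2&=\{(D,a,b)\in\Delta_1\mid a+b\ge D\},\\
  \Delta_3&=\{(D,a,b)\in\Delta_1\mid\max\{a,b\}\ge D\text{ or }a+b\ge1\}.
\end{align*}
The following is our main result.

\begin{theorem}\label{main}
Let $V$ range over all optimal computers.
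\begin{enumerate}
\item $\underline\Sp(V)=\Delta_1$ for every $V$.
\item The sets $\bigcup_V\Sp(V)$ and $\bigcup_V\overline\Sp(V)$ both have closure $\Delta_2$.
\item $\bigcap_V\Sp(V)=\bigcap_V\overline\Sp(V)=\Delta_3$.
\end{enumerate}
\end{theorem}

It rests on three theorems. The first applies to every optimal computer.

\begin{theorem}\label{every}
Let $V$ be an optimal computer and $I\subset(0,1)$ a compact interval.
\begin{enumerate}
\item Let $\alpha,\beta\colon I\to[0,1]$ be continuous, with $(x,\alpha(x),\beta(x))\in\Delta_3$ for all $x\in I$. Then there is $D\in I$ with $\rho(D)=\alpha(D)$ and $\rho(\Omega_V^D)=\beta(D)$.
\item If $0\le a,b\le\min I$, then there is $D\in I$ with $\underline\rho(D)=a$ and $\underline\rho(\Omega_V^D)=b$.
\end{enumerate}
\end{theorem}

The other two show that, between $\Delta_3$ and $\Delta_2$, the computer can decide the matter either way.

\begin{theorem}\label{meet}
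Let $I=[D_-,D_+]\subset(0,1)$, and let $a,b$ be rational numbers with $\max\{a,b\}<D_-<D_+<a+b\le1$. Then there are an optimal computer $V$ and $D\in I$ such that $\rho(D)=a$ and $\rho(\Omega_V^D)=b$.
\end{theorem}

\begin{theorem}\label{avoid}
Let $a,b\ge0$, $a+b<1$, and $\max\{a,b\}<D_0<1$. Then there is an optimal computer $V$ such that every $D$ in some neighborhood of $D_0$ satisfies $\overline\rho(D)>a$ or $\overline\rho(\Omega_V^D)>b$.
\end{theorem}

These theorems are proved in Appendices \ref{pr_every}, \ref{pr_meet}, and \ref{pr_avoid}, respectively.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{eq:joint}, we have $\abs{H(D_n)-H(y_n)}\le Dn+O(1)$ and $H(D_n)+H(y_n)\ge Dn-O(1)$. Hence
\begin{equation*}
  \Sp(V)\subset\underline\Sp(V)\subset\Delta_1,\qquad
  \Sp(V)\subset\overline\Sp(V)\subset\Delta_2.
\end{equation*}

Let $(D_0,a,b)\in\Delta_3$. If $b\ge\max\{a,D_0\}$, put $\beta(x)=\max\{b,x\}$ and $\alpha(x)=\max\{a,\beta(x)-x\}$. If $a\ge\max\{b,D_0\}$, make the symmetric choice. Otherwise $\max\{a,b\}<D_0$ and $a+b\ge1$, and we put $\alpha=a$, $\beta=b$. In each case $\alpha(D_0)=a$, $\beta(D_0)=b$, and Theorem \ref{every} (a) applies to all small intervals around $D_0$. Thus $\Delta_3\subset\Sp(V)$ for every $V$.

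A point of $\Delta_1\setminus\Delta_3$ has $\max\{a,b\}<D$, so it lies in $\underline\Sp(V)$ by Theorem \ref{every} (b). This proves (a).

A point $(D_0,a,b)$ of $\Delta_2\setminus\Delta_3$ satisfies $\max\{a,b\}<D_0\le a+b<1$. Take rational numbers $a'>a$ and $b'>b$ close to $a$ and $b$. Theorem \ref{meet}, applied to $a',b'$ and a small interval around $D_0$, shows that the point is a limit of points of $\bigcup_V\Sp(V)$. Theorem \ref{avoid}, applied to $a',b'$, gives a $V$ for which the point is outside $\overline\Sp(V)$. This proves (b) and (c).
\end{proof}

\begin{example}\
\begin{enumerate}
\item For every optimal $V$, each subinterval of $(0,1)$ contains a number $D$ with $\rho(D)=1$ and $\rho(\Omega_V^D)=1-D$. It also contains a number $D$ with $\rho(D)=1-D$ and $\rho(\Omega_V^D)=1$.
\item Consider the least $a$ for which $(D,a,a)$ occurs. It is $D/2$ in $\Delta_2$, and $\min\{D,1/2\}$ in $\Delta_3$. For one optimal computer there is $D\in[0.39,0.41]$ such that $D$ and $\Omega_V^D$ both have compression rate $0.21$, and $D$ can be placed as close to $0.4$ as we wish by the choice of $V$. For another, at least one of the two numbers has upper compression rate above $0.39$ whenever $D$ is near $0.4$.
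\end{enumerate}
\end{example}

\begin{remark}
The computers in Theorems \ref{meet} and \ref{avoid} depend on the given parameters. We do not know whether a single optimal computer can have spectrum exactly $\Delta_2$, or exactly $\Delta_3$.
\end{remark}

\appendix
\section{Appendix}

\subsection{The proof of Theorem \ref{every}}\label{pr_every}

We obtain $(D,\Omega_V^D)$ as a limit of rational points near the graph of $Z$. On a small scale this graph is almost a line of known slope, and only its height is new information. A hash function decides how that information is shared between the two coordinates.

We first prove (a). The following conditions define three closed sets which cover $I$.
\begin{center}
\begin{tabular}{ll}
Case 1: & $\beta(x)\ge\max\{\alpha(x),x\}$.\\
Case 2: & $\alpha(x)\ge\max\{\beta(x),x\}$.\\
Case 3: & $\max\{\alpha(x),\beta(x)\}\le x$ and $\alpha(x)+\beta(x)\ge1$.
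\end{tabular}
\end{center}
One of the sets contains an interval. After shrinking $I$, we may assume that one case holds throughout $I$.

\paragraph{The approximations.}
The construction has rounds $i=i_0,i_0+1,\dotsc$, where $i_0$ is large. Round $i$ has $i$ steps, and the steps of all rounds are numbered consecutively by $j=0,1,\dotsc$. Put $n_0=i_0^3$, and $n_{j+1}=n_j+i$ for a step $j$ of round $i$. Then $i^3/4\le n_j\le(i+1)^3$ in round $i$. We construct rational points $(\xi_j,\eta_j)$ such that
\begin{equation}\label{eq:inv}
  \xi_j\in I,\qquad\abs{Z(\xi_j)-\eta_j}\le2\cdot2^{-n_j}.
\end{equation}
The number $\xi_0$ is an interior point of $I$, chosen before $i_0$, and $\eta_0$ is any rational number satisfying \eqref{eq:inv}.

Let $\xi^*$ be the abscissa at the start of round $i$, and put $\alpha^*=\alpha(\xi^*)$, $\beta^*=\beta(\xi^*)$. The \emph{data} of the round are a prime $P$ with $2^i<P<2^{i+1}$, a multiple $\sigma$ of $2^{-2i}$ with $\abs{\sigma-Z'(\xi^*)}\le2^{-2i}$, and integers $k,k'\in[0,i]$ and $\lambda\in[1,P)$ specified below. They take $O(i)$ bits.

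At step $j$, put $\delta=2^{-n_{j+1}}$ and $e_j=\lceil(Z(\xi_j)-\eta_j)/\delta\rceil$, so that $\abs{e_j}<2P$. We shall choose an integer $u_j\in[0,P)$, and then set
\begin{equation*}
  v_j=u_j+e_j,\qquad\xi_{j+1}=\xi_j+u_j\delta/\sigma,\qquad\eta_{j+1}=\eta_j+v_j\delta.
\end{equation*}
Both increments are $O(2^{-n_j})$, with a constant independent of $i_0$. Hence, for large $i_0$, the abscissas stay in $I$, and during round $i$ they stay within $O(2^{-i^3/4})$ of $\xi^*$. By the mean value theorem, for some $\zeta\in[\xi_j,\xi_{j+1}]$,
\begin{equation*}
  Z(\xi_{j+1})-\eta_{j+1}=\bigl(Z(\xi_j)-\eta_j-e_j\delta\bigr)+\bigl(Z'(\zeta)/\sigma-1\bigr)u_j\delta.
\end{equation*}
By \eqref{eq:Gamma}, $Z'(\zeta)/\sigma-1=O(2^{-2i})$, so both terms are at most $\delta$ in absolute value. Thus \eqref{eq:inv} persists, however the $u_j$ are chosen. The points converge to a point $(D,y)$ with $D\in I$ and $y=\Omega_V^D$, at distance $O(2^{-n_j})$ from $(\xi_j,\eta_j)$.

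\paragraph{The candidates for $e_j$.}
From $j$, $\xi_j$, and $\eta_j$ one can enumerate the set
\begin{equation*}
  E_j=\bigl\{\lceil(Z_t(\xi_j)-\eta_j)/\delta\rceil\bigm|t\ge1,\ Z_t(\xi_j)\ge\eta_j-3\cdot2^{-n_j}\bigr\}\subset[-3P,3P].
\end{equation*}
It contains $e_j$, because the ceiling function is continuous from the left. We claim that there is a set $W_j$ of integers in $[-6P,6P]$, determined at the start of the round and independent of the choices of $u$ in it, such that
\begin{equation}\label{eq:W}
  \{e_j-e\mid e\in E_j\}\subset W_j,\qquad\#W_j=O(i^22^{\xi^*i}).
\end{equation}

Put $m=\lfloor\xi^*n_j\rfloor-4$. Let $W_j$ consist of the integers in $[-6P,6P]$ that are within $2$ of $(Z-Z_t)(\xi^*)/\delta$ for some $t\ge\tau(m)$. Lemma \ref{tail} (d) with $l=\lceil\xi^*i\rceil+5$ gives the bound on $\#W_j$. If $t$ is as in the definition of $E_j$, then $(Z-Z_t)(\xi_j)\le5\cdot2^{-n_j}$. Since $\xi_j\ge\xi^*$, a program of length at most $m$ contributes at least $16\cdot2^{-n_j}$ to $Z(\xi_j)$. Therefore $t\ge\tau(m)$. On $[\xi^*,\xi_j]$ we have $2^{-m/x}=O(2^{-n_j})$. By Lemma \ref{tail} (c), the values of $Z-Z_t$ at $\xi_j$ and at $\xi^*$ differ by $O(n_j2^{-n_j}2^{-i^3/4})$, which is at most $\delta$. This proves \eqref{eq:W}.

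Let $\iota_j$ be the position of $e_j$ in the enumeration of $E_j$ without repetitions, and let $\iota_{-1}=0$. By \eqref{eq:W}, $\iota_j$ has at most $\xi^*i+O(\log i)$ bits.

Suppose that at most two sets $S$ of residues modulo $P$ are given at the start of the round. For a uniformly random $\lambda$ and $d\not\equiv0$, the residue $\lambda^{-1}d$ is uniformly distributed over the nonzero residues. Hence the expected number of $d\in W_j$ with $\lambda^{-1}d\in S$ is at most $13+\#W_j\,\#S/(P-1)$. By Markov's inequality, there is a $\lambda$ for which none of these counts, at most $2i$ in number, exceeds $4i$ times its expectation. We choose such a $\lambda$. Then, for every step $j$ of the round and each given $S$,
\begin{equation}\label{eq:hash}
  \#\{e\in E_j\mid\lambda^{-1}(e_j-e)\in S\}\le i^{O(1)}\bigl(1+2^{(\xi^*-1)i}\,\#S\bigr).
\end{equation}
All congruences below are modulo $P$.

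\paragraph{What has to be shown.}
Let $n=n_J$, $\bu=(u_j)_{j<J}$, and $\bv=(v_j)_{j<J}$. Put $A_n=\sum_{j<J}\alpha^*i$ and $B_n=\sum_{j<J}\beta^*i$, where each term refers to the round of step $j$. Since $\xi^*\to D$, we have $\sum_{j<J}\xi^*i=Dn+o(n)$, $A_n=\alpha(D)n+o(n)$, and $B_n=\beta(D)n+o(n)$.

Advice of $O(i)$ bits per round and $O(\log i)$ bits per step amounts to $o(n)$ bits. We allow such advice, including the data of the rounds, in every description below. The sequence $\bu$ gives $\xi_J$, and hence $D_n$. Conversely, $D_n$ and $\xi_j$ give $u_j$ up to $O(1)$, so $D_n$ gives $\bu$. The same holds for $\bv$ and $y_n$. In particular, Theorem \ref{three} gives
\begin{equation}\label{eq:uv}
  H(h_n\mid\bu,\bv)=o(n),\qquad H(\bu,\bv)\ge Dn-o(n).
\end{equation}
As $n_{J+1}-n_J=o(n_J)$, it suffices to choose the $u_j$ so that
\begin{equation}\label{eq:goal}
  H(\bu)=A_n+o(n),\qquad H(\bv)=B_n+o(n).
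\end{equation}

\paragraph{Case 1.}
Fix a sequence $R$ that is Martin-L\"of random relative to the halting problem. Put
\begin{equation*}
  k=\lfloor(\beta^*-\xi^*)i\rfloor,\qquad k'=\lfloor(\alpha^*-\beta^*+\xi^*)i\rfloor,
\end{equation*}
and let $S$ consist of the residues of the integers in $(-2^k,2^k)$. Let $w_j\in[0,2^k)$ be formed by the next $k$ unused bits of $R$, let $g_j=\iota_{j-1}\bmod2^{k'}$, and define $u_j$ by
\begin{equation}\label{eq:rule}
  u_j\equiv\lambda(w_j+2^kg_j).
\end{equation}
Since $k+k'\le\alpha^*i\le i$, the number $u_j$ and the pair $(w_j,g_j)$ determine each other, and $H(\bu)\le A_n+o(n)$.

The steps can be reconstructed in order from the $w_j$ and $\iota_j$, so $H(\bu,\bv)\le B_n+o(n)$. On the other hand, $(\bu,\bv)$ gives both $h_n$ and the prefix $R_N$ used so far, where $N=B_n-Dn+o(n)$. Since $h_n$ is computable from $\lfloor Dn\rfloor$ and the halting problem, $H(R_N\mid h_n)\ge N-O(\log n)$. By \eqref{eq:chain} and Lemma \ref{tail} (a), we obtain $H(\bu,\bv)=B_n+o(n)$.

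Suppose that $\bv$ is given, and reconstruct the steps in order. At step $j$ we know $g_j$, so we can enumerate those $e\in E_j$ for which $v_j-e\equiv\lambda(w+2^kg_j)$ for some $w\in[0,2^k)$. One of them is $e_j$, and all of them satisfy $\lambda^{-1}(e_j-e)\in S$. Since $k+\xi^*i\le i$, their number is $i^{O(1)}$ by \eqref{eq:hash}. Thus $O(\log i)$ bits identify $e_j$, and with it $u_j$ and $\iota_j$. Hence $H(\bu\mid\bv)=o(n)$, and $H(\bv)=B_n+o(n)$.

Suppose instead that $\bu$ is given. For every step $j$ other than $J-1$ and the last step of a round, $u_{j+1}$ reveals $k'$ bits of $\iota_j$. This leaves $(\beta^*-\alpha^*)i+O(\log i)$ bits to be supplied. The remaining $\iota_j$ are included in the advice. Hence $H(\bv\mid\bu)\le B_n-A_n+o(n)$, and so $H(\bu)\ge A_n-o(n)$. This proves \eqref{eq:goal}.

\paragraph{Case 2.}
Exchange $\alpha$ and $\beta$, and choose $u_j$ so that \eqref{eq:rule} holds with $v_j$ on the left-hand side. The residue of $v_j$ determines $v_j$ up to $O(1)$ bits, and $S=-S$. The preceding argument therefore applies with $\bu$ and $\bv$ exchanged.

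\paragraph{Case 3.}
Put $k=\lfloor\alpha^*i\rfloor$ and $k'=\lfloor(1-\beta^*)i\rfloor\le k$. Let $S_1$ consist of the residues of the multiples of $2^k$ in $(-P,P)$, and $S_2$ of the residues of the integers in $(-2^{k'},2^{k'})$. Let $r\in[0,P)$ be congruent to $\lambda^{-1}e_j$, and write
\begin{equation*}
  r=r_0+2^{k'}r_1+2^kr_2,\qquad0\le r_0<2^{k'},\quad0\le r_1<2^{k-k'}.
\end{equation*}
Define $u_j\equiv\lambda(2^{k'}r_1-r_0)$, so that $v_j\equiv\lambda(2^{k'+1}r_1+2^kr_2)$. Up to $O(1)$ bits, $u_j$ and $r\bmod2^k$ determine each other, and so do $v_j$ and $\lfloor r/2^{k'}\rfloor$. This gives the upper bounds in \eqref{eq:goal}.

Any $e\in E_j$ that yields the same value of $r\bmod2^k$ as $e_j$ satisfies $\lambda^{-1}(e_j-e)\in S_1$. By \eqref{eq:hash}, given $u_j$ and the earlier steps, $(\xi^*-\alpha^*)i+O(\log i)$ bits identify $e_j$. Using $S_2$ in the same way, given $v_j$ and the earlier steps, $(\xi^*-\beta^*)i+O(\log i)$ bits suffice. Hence
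\begin{equation}\label{eq:cond}
  H(\bv\mid\bu)\le Dn-A_n+o(n),\qquad H(\bu\mid\bv)\le Dn-B_n+o(n).
\end{equation}
Together with \eqref{eq:uv}, this gives the lower bounds in \eqref{eq:goal}. Part (a) is proved.

\paragraph{Lower rates.}
To prove (b), we use two kinds of rounds: Case 1 with $(\alpha^*,\beta^*)=(a,\xi^*)$, and Case 2 with $(\alpha^*,\beta^*)=(\xi^*,b)$. We switch from one kind to the other whenever $i$ is a factorial. The conditional descriptions in Cases 1 and 2 were given round by round. In both kinds of rounds they take, apart from advice, $(\xi^*-\alpha^*)i$ bits per step when $\bu$ is given and $(\xi^*-\beta^*)i$ bits per step when $\bv$ is given. So \eqref{eq:cond} holds. Since $\alpha^*\ge a$ and $\beta^*\ge b$ in every round, \eqref{eq:uv} gives $H(\bu)\ge an-o(n)$ and $H(\bv)\ge bn-o(n)$.

At the end of a stretch of rounds of one kind, all earlier stretches can be described in $o(n)$ bits. Hence $H(\bu)\le an+o(n)$ at the ends of the stretches of the first kind, and $H(\bv)\le bn+o(n)$ at the ends of the others. Thus $\underline\rho(D)=a$ and $\underline\rho(y)=b$. \qed

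\subsection{The proof of Theorem \ref{meet}}\label{pr_meet}

In this subsection and the next, $q_1,q_2,\dotsc$ is a recursive enumeration of $\Dom U$ without repetitions. We build $V$ from a computable sequence of requests which includes $(\abs{q_s}+c,U(q_s))$ for all $s$, with $c$ constant. If the total mass is at most $1$, then $V$ exists and is optimal. We write $G$ for the sum of $2^{-m/x}$ over the lengths $m$ requested so far. It converges to $\Omega_V^x$ uniformly on $I$.

We keep a rational point $(x,y)$ just above the graph of $G$. Its coordinates share the digits of a counter, which advances whenever a program of $U$ raises the graph. Their remaining bits regulate the two compression rates.

\paragraph{The counter.}
The first request is $(2,\Lambda)$. Let $\gamma>0$ be the minimum on $I$ of the derivative of $2^{-2/x}$. Then $\gamma\le G'\le\Gamma$ on $I$ as long as the mass is at most $2$. Choose positive integers $\kappa_0\le\kappa_1$ with
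\begin{equation*}
  \gamma2^{\kappa_0}\ge\Gamma+2,\qquad2^{\kappa_1}\ge\Gamma2^{\kappa_0}+\Gamma+2.
\end{equation*}
Since $D_+<a+b\le1$, there are positive integers $L,k,k'$ with
\begin{equation*}
  k<aL,\qquad k'<bL,\qquad D_+L+3\le k+k'\le L-\kappa_1.
\end{equation*}
Put $M=2^L$ and $R=2^{k+k'}\ge8M^{D_+}$. Write $x=\sum_{j\ge1}x(j)M^{-j}$ and $y=\sum_{j\ge1}y(j)M^{-j}$ in base $M$. We call the $L$-bit numbers $x(j)$ and $y(j)$ the $j$th blocks.

Let $i_0$ be large and $j_0=i_0^2$. For each $j>j_0$ there is a counter digit $d_j=u_j+2^kv_j\in[0,R)$, where $0\le u_j<2^k$. In $x(j)$, the $k$ bits whose lowest has value $2^{\kappa_0}$ hold the number $2^k-1-u_j$. In $y(j)$, the $k'$ bits whose lowest has value $2^{\kappa_1+k}$ hold $v_j$. All other bits of these blocks are \emph{free}. For $i\ge i_0$, \emph{window} $i$ consists of the blocks $j$ with $i^2<j\le(i+1)^2$. It is preceded by $n_i=i^2L$ bits.

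Initially all counter digits and free bits are zero. The first $j_0$ blocks never change. Those of $x$ are chosen so that every real number beginning with them lies in $I$. Those of $y$ are chosen so that initially $0\le y-G(x)\le\varepsilon_0$, where $\varepsilon_s=M^{-j_0-s}$.

Let $H_s$ be the upper bound for $H$ given by $q_1,\dots,q_s$, possibly $\infty$. Stage $s\ge1$ consists of four operations.
\begin{enumerate}
\item[(1)] Request $(\abs{q_s}+c,U(q_s))$. Let $j$ be the largest integer with $M^{-j}\ge2^{-(\abs{q_s}+c)/x}$.
\item[(2)] Let $j'$ be the largest index in $(j_0,j]$ with $d_{j'}<R-1$. Increase $d_{j'}$ by one, and set $d_l=0$ for all $l>j'$.
\item[(3)] \emph{Reset} each window $i$ with $i^2\ge j'$, in increasing order of $i$, as follows. If $i>s$ or $H_s(x_{n_i})\ge an_i$, set the free bits of $x$ in this window to zero. Otherwise fill them with the first sequence $f$ of the right length that maximizes $H_s(x_{n_i},f)$. Do the same for $y$, with $b$ in place of $a$.
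\item[(4)] As long as $y-G(x)>\varepsilon_s$, request $(m,\Lambda)$ for the least $m\ge1$ with $2^{-m/x}\le y-G(x)$.
\end{enumerate}
The expansions of $x$ and $y$ are eventually periodic at every stage, so these operations are effective.

\paragraph{The mass of the requests.}
We show by induction on the stages that $j'$ exists, that the mass stays at most $1$, and that $0\le y-G(x)\le\varepsilon_s$ after stage $s$.

For $l>j_0$, let $x[l]=\sum_{r<l}x(r)M^{-r}$ and $\pi_l=M^{-l\,x[l]}$. For large $j_0$,
\begin{equation*}
  M^{-lx}\le\pi_l\le2M^{-lx},\qquad\text{and hence}\qquad\pi_l\le R\pi_{l+1}/4.
\end{equation*}
Put $\Psi=\sum_ld_l\pi_l$. A stage does not change $\pi_l$ for $l\le j'$. If $j'=j$, then $\Psi$ increases by at most $\pi_j$. If $j'<j$, the digit $d_{j'+1}=R-1$ is erased, so $\Psi$ decreases by at least $(R-1)\pi_{j'+1}-\pi_{j'}\ge\pi_{j'}$. In both cases the change $\Delta\Psi$ satisfies
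\begin{equation*}
  \pi_{j'}+\Delta\Psi\le2\pi_j\le4M2^{-\abs{q_s}-c},
\end{equation*}
where $\pi_j$ is taken at the start of the stage. Let $\pi(s)$ be the value of $\pi_{j'}$ at stage $s$. Summing over the completed stages gives
\begin{equation}\label{eq:potential}
  \Psi+\sum_s\pi(s)\le4M2^{-c}.
\end{equation}
Take $c$ so large that $4M2^{-c}<M^{-j_0-1}$. Then $j>j_0$ at every stage, and \eqref{eq:potential} forces $d_{j_0+1}=0$. So $j'$ exists at the next stage.

Operation (1) lowers $y-G(x)$ by at most $M^{-j'}$. Operations (2) and (3) change neither the blocks before $j'$ nor the free bits of block $j'$. Either $x(j')$ decreases by $2^{\kappa_0}$ and $y(j')$ is unchanged, or $x(j')$ increases by less than $2^{\kappa_0+k}$ and $y(j')$ increases by $2^{\kappa_1+k}$. In both cases this raises $y-G(x)$ by at least $(\Gamma+2)M^{-j'}$. The changes in the later blocks alter it by at most $(\Gamma+1)M^{-j'}$. Hence the value $g$ of $y-G(x)$ before operation (4) satisfies
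\begin{equation*}
  0\le g\le\varepsilon_{s-1}+(\Gamma+1)M^{1-j'}<1.
\end{equation*}
Operation (4) requests each length fewer than $2^{1/x}$ times, and only lengths $m$ with $2^{-m}\le g^x$. It therefore terminates with $0\le y-G(x)\le\varepsilon_s$, and it adds mass at most
\begin{equation*}
  2^{1+1/D_-}g^x\le2^{1+1/D_-}\bigl(\varepsilon_{s-1}^{D_-}+(\Gamma+1)M\pi(s)\bigr).
\end{equation*}
By \eqref{eq:potential}, the total mass never exceeds
\begin{equation*}
  \frac14+2^{-c}+2^{1+1/D_-}\Bigl(\sum_{s\ge0}\varepsilon_s^{D_-}+4(\Gamma+1)M^22^{-c}\Bigr).
\end{equation*}
This is at most $1$ if first $i_0$ and then $c$ is chosen large. The induction is complete.

Since $\pi(s)\ge M^{-j'}$, \eqref{eq:potential} shows that $j'\to\infty$. Thus every block stabilizes. From now on let $(D,y)$ denote the limit point. Then $D\in I$ and $y=\Omega_V^D$. We use the limiting expansions for $D_n$ and $y_n$; the choice of expansion affects complexities only by $O(1)$.

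\paragraph{The compression rates.}
Fix $d$ with $\max\{a,b\}<d<D_-$. Let $i$ be large, $n=n_i$, and $\ell=n_{i+1}-n_i=(2i+1)L$. If $\abs{q_s}\le dn$, then $jL\le(dn+c)/D_-\le n$ at stage $s$, so window $i$ is reset. Let $s_i$ be the last stage at which it is reset. It follows that $H_{s_i}(w)=H(w)$ whenever $H(w)\le dn$. In particular $s_i\ge i$, since the numbers up to $i$ have complexity $O(\log i)$.

After stage $s_i$, neither the first $n$ bits of the two coordinates nor the free bits of window $i$ change. At stage $s_i$ we have $j'L\le n$ and $x[j']\le D$, so $\pi(s_i)\ge2^{-Dn}$. The function $\pi(s)$ is computable and summable, so the Kraft--Chaitin theorem gives
\begin{equation}\label{eq:si}
  H(s_i)\le Dn+O(1).
\end{equation}

Suppose first that $H(D_n)\ge an$. Then the free bits of $D$ in window $i$ are zero, and
\begin{equation*}
  H(D_{n+\ell})\le H(D_n)+k\ell/L+O(\log n)\le H(D_n)+a\ell.
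\end{equation*}

Suppose next that $H(D_n)<an$. Every pair $(D_n,f)$ considered in operation (3) then has complexity at most $dn$, so the chosen $f$ maximizes the true complexity $H(D_n,f)$. By counting and \eqref{eq:chain},
\begin{equation*}
  H(D_n,f)\ge H(D_n)+(1-k/L)\ell-O(\log n).
\end{equation*}
Let $\bu$ and $\bv$ list the final values of $u_j$ and $v_j$ in window $i$. From $s_i,i,\bu,\bv$ one computes $(D_{n+\ell},y_{n+\ell})$, whose complexity is at least $D(n+\ell)-O(1)$ by Theorem \ref{three}. The list $\bv$ has $k'\ell/L$ bits, and $(D_n,f)$ is computable from $(s_i,i)$. By \eqref{eq:si},
\begin{equation*}
  H(\bu\mid D_n,f)\ge H(\bu\mid s_i,i)-O(1)\ge(D-k'/L)\ell-O(\log n).
\end{equation*}
Add the last two estimates and use \eqref{eq:chain} and $k+k'\le L$. We obtain
\begin{equation*}
  H(D_{n+\ell})\ge H(D_n)+D\ell-O(\log n)\ge H(D_n)+a\ell.
\end{equation*}

Thus, for large $i$, the quantity $\varphi(i)=H(D_{n_i})-an_i$ does not increase when it is nonnegative and does not decrease when it is negative. Since $\abs{\varphi(i+1)-\varphi(i)}=O(i)$, we get $\varphi(i)=O(i)$. Hence $\rho(D)=a$. Exchanging the roles of the two coordinates in this argument gives $\rho(y)=b$. \qed

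\subsection{The proof of Theorem \ref{avoid}}\label{pr_avoid}

We give large weights to the small squares whose two coordinates are both compressible, and we push the graph of $G$ upward whenever too much weight lies near it. Because $\max\{a,b\}<D_0$, the weights have to be revised only rarely. Because $a+b<1$, the weight that remains near the graph is too small for the graph to contain a point with both coordinates compressible.

\paragraph{Constants.}
After increasing $a$ and $b$ slightly, it suffices to exclude those $D$ near $D_0$ for which $y=\Omega_V^D$ satisfies
\begin{equation}\label{eq:bad}
  H(D_n)\le an\quad\text{and}\quad H(y_n)\le bn\qquad\text{for all large }n.
\end{equation}
Choose dyadic rationals $0<D_-<D_0<D_+<1$ and rationals $\kappa,\theta$ with
\begin{equation*}
  \frac{\max\{a,b\}}{D_-}<\kappa<1,\qquad\frac{a+b}{D_-}<\theta<\frac1{D_+}.
\end{equation*}
Let $I=[D_-,D_+]$ and $K=4\Gamma+5$. Choose a positive integer $L$ such that $\kappa L$, $\theta L$, and $L/D_+$ are integers, and so large that
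\begin{equation*}
  2^L\ge5,\qquad M:=2^{L/D_+}\ge2^{L+1},\qquad\eta:=5K2^{\theta L}/M\le1/8.
\end{equation*}
The integers $j_0$ and $c$ will be chosen large. For each \emph{level} $j\ge j_0$, put
\begin{equation*}
  \delta_j(x)=2^{-jL/x},\qquad\Theta_j=2^{-\theta L(j-j_0)}.
\end{equation*}
Note that $M\delta_{j+1}\le\delta_j$ on $I$. The \emph{$j$-size} of a request of length $m$ is
\begin{equation*}
  \sigma_j(m)=\min\{1,2^{-(m-jL)/D_+}\}.
\end{equation*}
Requests of total $j$-size less than $1$ raise $G$ by less than $\delta_j$ everywhere on $I$. Summing separately over $jL\ge m$ and $jL<m$, we also have
\begin{equation}\label{eq:size}
  \sum_j2^{-jL}\sigma_j(m)\le4\cdot2^{-m}.
\end{equation}

\paragraph{Cells and weights.}
A \emph{$j$-cell} is a maximal dyadic square $[\xi,\xi+h)\times[\zeta,\zeta+h)$ among those contained in $[D_-,D_+)\times[0,1)$ and satisfying $h\le\delta_j(\xi)$. For large $j_0$, the $j$-cells form a finite partition of this rectangle, their sides exceed $\delta_j(D_-)/2$, and the $(j+1)$-cells refine the $j$-cells.

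Let $\mu_s$ be the measure that places mass $2^{-\abs{q_t}}$ at the point $0.U(q_t)$ for each $t\le s$. Let $\|\mu_s\|\le1$ be its total mass. At stage $s$, let $\nu_j=\mu_r$, where $r\le s$ is least with
\begin{equation*}
  \lfloor2^{\kappa jL}\|\mu_r\|\rfloor=\lfloor2^{\kappa jL}\|\mu_s\|\rfloor.
\end{equation*}
Then $\mu_s-\nu_j$ is a nonnegative measure of mass less than $2^{-\kappa jL}$, and $\nu_j$ changes at no more than $2^{\kappa jL}$ stages. Call a $j$-cell $Q=Q_1\times Q_2$ \emph{heavy} if $\nu_j(Q_1)$ and $\nu_j(Q_2)$ are both at least $2^{-\kappa jL}$. For a heavy cell, $\nu_{j+1}(Q_i)\le2\nu_j(Q_i)$ for $i=1,2$.

Put $\omega_{j_0}=0$. For a $(j+1)$-cell $Q'$ contained in the $j$-cell $Q$, put
\begin{equation*}
  \omega_{j+1}(Q')=
  \begin{cases}
    \Theta_j+\omega_j(Q)&\text{if $Q$ is heavy,}\\
    \Theta_j&\text{otherwise.}
  \end{cases}
\end{equation*}
The \emph{weight} of a $j$-cell is $w_j(Q)=\omega_j(Q)\nu_j(Q_1)\nu_j(Q_2)$. For every set $\mathcal A$ of $j$-cells, the $(j+1)$-cells $Q'$ contained in them satisfy
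\begin{equation}\label{eq:refine}
  \sum_{Q'}w_{j+1}(Q')\le\Theta_j+4\sum_{Q\in\mathcal A}w_j(Q).
\end{equation}
The pair $(w_j,w_{j+1})$ depends only on $\nu_{j_0},\dots,\nu_{j+1}$. It therefore changes at no more than $2^{\kappa(j+1)L+1}$ stages.

The \emph{$j$-band} of a finite series $F$ is the set
\begin{equation*}
  \{(x,y)\mid x\in I,\ F(x)\le y\le F(x)+3\delta_j(x)\}.
\end{equation*}
Let $\Phi_j(F)$ be the total weight of the $j$-cells whose closures meet it. The closure of a cell meets the band exactly when $F(\xi)\le\zeta+h$ and $(F+3\delta_j)(\xi+h)\ge\zeta$. Hence $\Phi_j(F)$ is a rational number that can be computed at each stage.

\paragraph{The construction.}
At stage $s$, first request $(\abs{q_s}+c,U(q_s))$ and update the weights. Call level $j$ \emph{settled} if it has acted before and, since its last action, $w_j$ and $w_{j+1}$ have not changed and the requests made have total $j$-size less than $1$. The least level $j$ that is not settled now \emph{acts}. As long as $\Phi_j(G)>\Theta_j$, it makes a \emph{push}, that is, it requests $(jL,\Lambda)$, which adds $\delta_j$ to $G$. Afterwards it records $G_j=G$.

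An action terminates, since repeated pushes lift the band above all cells. Level $j_0$ never pushes, since its weights vanish. Whenever level $j$ is settled,
\begin{equation}\label{eq:settled}
  \Phi_j(G_j)\le\Theta_j,\qquad G_j\le G\le G_j+\delta_j\quad\text{on }I.
\end{equation}

\paragraph{The mass of the requests.}
Consider the first $s$ stages. Assume inductively that the mass was at most $1$ at the start of each action in them. We claim that, after any action of level $j-1$ and before its next one, level $j$ makes fewer than $\eta M$ pushes.

Level $j$ acts only when level $j-1$ is settled, so $G_{j-1}$, $w_{j-1}$, and $w_j$ are the same at all these pushes. Let $F_1,\dots,F_N$ be the values of $G$ just before the first $N$ of them, where $1\le N\le M$. Each $F_r$ is obtained from the value of $G$ at the start of an action by adding fewer than $M$ copies of $\delta_j$. By \eqref{eq:settled}, $G_{j-1}\le F_r\le G_{j-1}+2\delta_{j-1}$. So the $j$-band of $F_r$ lies in the $(j-1)$-band of $G_{j-1}$. By \eqref{eq:refine}, the $j$-cells counted in any of the $\Phi_j(F_r)$ have total weight at most $5\Theta_{j-1}$.

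For large $j_0$, the mass of $F_r$ is at most $1+M2^{-jL}\le2$, so \eqref{eq:Gamma} applies to $F_r$ as well as to $\delta_j$. If the $j$-cell with lower left corner $(\xi,\zeta)$ is counted in $\Phi_j(F_r)$, it follows that
\begin{equation*}
  \zeta-(4\Gamma+3)\delta_j(\xi)\le F_r(\xi)\le\zeta+\delta_j(\xi).
\end{equation*}
Since $F_{r+1}\ge F_r+\delta_j$, this holds for at most $K$ values of $r$. Therefore
\begin{equation*}
  N\Theta_j<\sum_{r=1}^N\Phi_j(F_r)\le5K\Theta_{j-1},
\end{equation*}
that is, $N<\eta M$. In particular $N=M$ is impossible, and the claim follows.

Let $T_j$ be the number of actions of level $j$ in the first $s$ stages. Between two consecutive actions of level $j$, either $(w_j,w_{j+1})$ changes, or a level $l<j$ acts, or the requests coming from $U$ and from the levels above $j$ have total $j$-size at least $1$. By the claim, level $l+1$ makes at most $\eta MT_l$ pushes. For $l\ge j$, each of these has $j$-size $M^{j-l-1}$. Hence
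\begin{equation*}
  T_j\le1+2^{\kappa(j+1)L+1}+\sum_t\sigma_j(\abs{q_t}+c)+\sum_{l<j}T_l+\eta\sum_{l\ge j}M^{j-l}T_l.
\end{equation*}
Let $S=\sum_jT_j2^{-jL}$, which is a finite sum, and let
\begin{equation*}
  \varepsilon=\sum_{j\ge j_0}\bigl(1+2^{\kappa(j+1)L+1}\bigr)2^{-jL}.
\end{equation*}
Multiply the inequality for $T_j$ by $2^{-jL}$ and sum over $j$. By \eqref{eq:size} and $2^L/M\le1/2$,
\begin{equation*}
  S\le\varepsilon+4\cdot2^{-c}+\frac{S}{2^L-1}+2\eta S\le\varepsilon+4\cdot2^{-c}+\frac S2.
\end{equation*}
The pushes made so far have mass at most $MS\le2M(\varepsilon+4\cdot2^{-c})$. All requests coming from $U$, including future ones, have mass at most $2^{-c}$. Since $\kappa<1$, we have $\varepsilon\to0$ as $j_0\to\infty$. We can thus fix $j_0$ and $c$, independently of $s$, so that these two bounds add up to at most $1$. This completes the induction, and $V$ is an optimal computer.

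\paragraph{The final graph.}
The bound on $S$ shows that each level acts only finitely often. Hence each level $j$ is settled at all late stages, since otherwise some level at most $j$ would act infinitely often. From now on we use the final weights and measures. By \eqref{eq:settled}, every $j$-cell that meets the graph of $x\mapsto\Omega_V^x$ has weight at most $\Theta_j$.

Suppose that $D\in[D_-,D_+)$ satisfies \eqref{eq:bad}. Let $Q^j$ be the $j$-cell containing $(D,y)$, and let $2^{-n}$ be its side, so that $jL/D_+\le n\le jL/D_-+1$. The two projections of $Q^j$ contain $0.D_n$ and $0.y_n$. For large $j$, their measures under $\lim_s\mu_s$ are therefore at least $2^{-an}$ and $2^{-bn}$, and both of these numbers exceed $2\cdot2^{-\kappa jL}$. So there is $j_1$ such that, for all $j\ge j_1$, the cell $Q^j$ is heavy and its projections have $\nu_j$-measures at least $2^{-an-1}$ and $2^{-bn-1}$. For $j>j_1$ we then have $\omega_j(Q^j)\ge\Theta_{j_1}$, and hence
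\begin{equation*}
  2^{-\theta L(j-j_0)}=\Theta_j\ge w_j(Q^j)\ge\Theta_{j_1}2^{-(a+b)(jL/D_-+1)-2}.
\end{equation*}
This fails for large $j$, because $\theta>(a+b)/D_-$. Thus no $D\in[D_-,D_+)$ satisfies \eqref{eq:bad}. \qed

\end{document}
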